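\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,hmargin={2.2cm,2.2cm},vmargin={2.9cm,2.5cm}]{geometry}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\title[Short proofs for the zeros of GWHF]{Short proofs of hyperuniformity and non-hyperuniformity for zeros of Gaussian Weyl-Heisenberg functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
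\keywords{Gaussian Weyl-Heisenberg function, hyperuniformity, winding number, Gaussian interpolation}
\subjclass[2020]{60G15, 60G55}

\begin{document}

\begin{abstract}
Feldheim, Haimi, Koliander and Romero proved that the charged zeros of a Gaussian Weyl-Heisenberg function are hyperuniform, also in the presence of a mean, and that the uncharged zeros need not be. We give short proofs of both theorems.

For charged zeros, we apply the Gaussian interpolation formula to a smoothed winding number. This bounds the variance of the charge by a boundary integral of $\artanh|H|$, where $H$ is the twisted kernel. The resulting constant is explicit, and several of the original hypotheses are not needed.

For uncharged zeros, we correlate the zero count with a single quartic test variable. A sum of six terms, evaluated by hand, replaces the chaos expansion and the computer algebra of the original proof. The argument applies to every Laguerre kernel of degree $n\geq1$; the result had been verified for $n\leq5$.
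\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Gaussian Weyl-Heisenberg functions}
A \emph{Gaussian Weyl-Heisenberg function} (GWHF) \cite{hkr,fhkr} is a random function $F=F_0+F_1$ on $\C$, in which $F_1$ is deterministic and $F_0$ is a centered, circularly symmetric complex Gaussian field with
\begin{equation}\label{eq_cov}
\E\big[F_0(z)\overline{F_0(w)}\big]=H(z-w)\,e^{i\Im(z\bar w)},\qquad z,w\in\C.
\end{equation}
One calls $H$ the \emph{twisted kernel}. By \eqref{eq_cov}, the \emph{twisted shifts}
\[
\T_\zeta F(z)=F(z-\zeta)\,e^{i\Im(z\bar\zeta)},\qquad \zeta\in\C,
\]
preserve the law of $F_0$. They commute with the \emph{twisted derivatives}
\[
\D_1=\partial-\tfrac{\bar z}{2},\qquad \D_2=\bar\partial+\tfrac z2 .
\]
For a unit vector $v\in\C$, with $\partial_v$ the usual directional derivative, we set
\begin{equation}\label{eq_nabla}
\nabla_vF(z):=v\,\D_1F(z)+\bar v\,\D_2F(z)=\partial_vF(z)-i\Im(v\bar z)F(z).
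\end{equation}
This article gives new proofs of the two main results of \cite{fhkr}, which describe the fluctuations of the zeros of $F$ counted with and without signs.

\subsection{Assumptions}
We work under three hypotheses.
\begin{itemize}
\item[(A1)] $F_1$ is $C^2$, and $\D_1F_1$ and $\D_2F_1$ are bounded.
\item[(A2)] $H(0)=1$, $H$ is $C^6$, and $F$ is separable. In particular, $F$ has $C^2$ paths almost surely \cite[Chapter 1]{aw}.
\item[(A3)] The function $M(r):=\sup_{|z|\geq r}|H(z)|$ satisfies $\lambda:=\int_0^\infty M(r)\,dr<\infty$.
\end{itemize}
All three follow from the assumptions of \cite{fhkr}. There one also requires that $F_1$ be bounded, that $|H|<1$ away from the origin, and that $H$ and its twisted derivatives $\D_iH$, $\D_i\overline{\D_j}H$ be $O(|z|^{-2})$.

Besides $\lambda$, our bound involves only the quantity
\begin{equation}\label{eq_sigma}
\sigma^2:=\sup_{z\in\C,\ |v|=1}\E|\nabla_vF(z)|^2
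=\sup_{z\in\C,\ |v|=1}\Big(|\nabla_vF_1(z)|^2+\E|\nabla_vF_0(0)|^2\Big).
\end{equation}
The equality holds by twisted invariance, and it shows that $\sigma<\infty$.

\subsection{Hyperuniformity of charged zeros}
Write $\jac F=|\partial F|^2-|\bar\partial F|^2$ for the Jacobian of $F$. The \emph{total charge} of a bounded set $\Omega$ is
\[
\kappa_\Omega:=\sum_{z\in\Omega,\ F(z)=0}\sgn\jac F(z).
\]
We denote by $B_R(w)$ the closed disk with center $w$ and radius $R$, and put $B_R=B_R(0)$.

\begin{theorem}\label{th1}
Let $F$ be a GWHF satisfying \textup{(A1)--(A3)}. Then
\[
\var\big[\kappa_{B_R(w)}\big]\leq 10\,\sigma^2\lambda\,R,\qquad w\in\C,\ R>0.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{fhkr}, together with its quantitative form \cite[Theorem 5.1]{fhkr}. For $F_1=0$ and radial $H$, hyperuniformity of the charge was first proved in \cite{hkr}.

\subsection{Non-hyperuniformity of uncharged zeros}
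Let $N(B):=\#\{z\in B:F(z)=0\}$, and let $L_n(x)=\sum_{j=0}^n\binom nj\frac{(-x)^j}{j!}$ be the Laguerre polynomials.

\begin{theorem}\label{th2}
Let $n\geq1$, and let $F$ be the GWHF with $F_1=0$ and $H(z)=L_n(|z|^2)e^{-|z|^2/2}$. There are constants $c,C>0$, depending on $n$, such that
\[
cR^2\leq\var[N(B_R)]\leq CR^2,\qquad R\geq1.
\]
\end{theorem}

The case $n=1$ is \cite[Theorem 1.2]{fhkr}; it concerns the critical points of the Gaussian entire function. The cases $n\leq5$ are reported in \cite{fhkr} as the outcome of a symbolic computation.

\subsection{Methods and related literature}
The proof of Theorem \ref{th1} in \cite{fhkr} starts from Poincar\'e's index formula and estimates the covariances of the quotients $\D_jF/F$, in the spirit of work on winding such as \cite{bf}. These quotients are singular, and their decorrelation comes from a cancellation. The argument therefore needs negative moments of pairs $F(z)F(w)$, a perturbation analysis of covariance matrices that includes degenerate cases, and a study of the Hessian of $|H|^2$.

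We also start from the index formula, but we differentiate the winding number with respect to the field before taking expectations. After smoothing, this derivative has no singular quotient: it is an approximate delta function of $F$ times $\nabla_vF$. The Gaussian interpolation formula then produces $H(z-w)$ as an explicit factor, so no cancellation is needed. What remains is one Gaussian regression, which is insensitive to the mean. The Hessian computation is replaced by the triangle inequality.

The interpolation formula is classical; see \cite{pit} and \cite[Lemma 3.4]{cha}. Its use for topological functionals of smooth Gaussian fields is due to Beliaev, Muirhead and Rivera \cite{bmr}. Beliaev, McAuley and Muirhead \cite{bmm} used it to bound the variance of the number of excursion components of a stationary real field by an integral of a majorant of its covariance. That is the closest precedent for our argument. We use no result from \cite{bmr,bmm}, because the winding number has an explicit smoothing that makes their analysis of pivotal points unnecessary.

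The lower bound in Theorem \ref{th2} is obtained in \cite{fhkr} by constructing the chaos expansion of $N(B)$ and computing the variance of its component of order $(2,2)$ with Feynman diagrams and computer algebra. See \cite{gass} for lower bounds by chaos expansions in the stationary setting. We keep from \cite{fhkr} the insight that this component is the relevant one, and we meet the same Laguerre coefficients. However, we only correlate $N(B)$ with one explicit variable and apply Cauchy-Schwarz, which needs just the one-point Kac-Rice formula. The price is a smaller constant $c$. The test variable is modeled on the sample trispectrum of random spherical harmonics \cite{mrw,cm}. Our upper bound follows the same Kac-Rice plan as \cite{fhkr}, and is shorter because only the level zero is needed.

\subsection{Organization}
Section \ref{sec_pre} lists the textbook facts that we use and bounds the twisted kernel. Section \ref{sec_index} introduces the smoothed winding number, and Section \ref{sec_gauss} contains two Gaussian lemmas. Theorem \ref{th1} is proved in Section \ref{sec_var}, and Theorem \ref{th2} in Section \ref{sec_non}.

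\section{Preliminaries}\label{sec_pre}

\subsection{Classical facts}
We write $dA$ for area measure and $p_U$ for the density of a random vector $U$. Conditional expectations are defined by Gaussian regression. Three standard results are used without proof.

\smallskip\noindent\emph{Non-degeneracy} \cite[Proposition 6.5]{aw}. A random field $\C\to\C$ with $C^2$ paths and uniformly bounded one-point densities has, almost surely, no zero at which the Jacobian vanishes. This applies to $F$, since $p_{F(z)}\leq1/\pi$.

\smallskip\noindent\emph{Poincar\'e's index formula} \cite[\S6]{mil}. Let $\Omega$ be bounded by a smooth, positively oriented Jordan curve. If the zeros of $F$ are non-degenerate and avoid $\partial\Omega$, then $\kappa_\Omega=\frac1{2\pi}\Im\int_{\partial\Omega}dF/F$.

\smallskip\noindent\emph{Kac-Rice formulae} \cite[Theorems 6.2--6.4]{aw}. Let $F$ be a Gaussian field with $C^1$ paths, non-degenerate values and almost surely non-degenerate zeros, and let $B$ be a disk. If $Y$ is a polynomial in a vector that is jointly Gaussian with $F$, then
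\begin{equation}\label{eq_kr1}
\E[N(B)\,Y]=\int_B\E\big[|\jac F(z)|\,Y\,\big|\,F(z)=0\big]\,p_{F(z)}(0)\,dA(z).
\end{equation}
(The reference treats bounded continuous weights; apply monotone convergence to the positive and negative parts of $Y$.) If $(F(z),F(w))$ is non-degenerate for $z\neq w$, then
\begin{align}
\E[N(B)(N(B)-1)]&=\int_B\int_B\tau(z,w)\,dA(z)\,dA(w),\label{eq_kr2}\\
\tau(z,w)&:=\E\big[|\jac F(z)\jac F(w)|\,\big|\,F(z)=F(w)=0\big]\,p_{F(z),F(w)}(0,0).\notag
\end{align}

\subsection{Bounds for the twisted kernel}

\begin{lemma}\label{lem_H}
Assume \textup{(A2)} and \textup{(A3)}. Then, for $z\neq0$,
\begin{align}
1-|H(z)|&\geq\min\Big\{\frac12,\frac{|z|^2}{32\lambda^2}\Big\},\label{eq_H1}\\
\artanh|H(z)|&\leq\psi(|z|),\qquad\text{where }\psi(r):=\log_+(8\lambda/r)+2M(r).\label{eq_H2}
\end{align}
The function $\psi$ is non-increasing, and $\int_0^\infty\psi(r)\,dr=10\lambda$.
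\end{lemma}

\begin{proof}
Since $M$ is non-increasing, $M(r)\leq\lambda/r$. Hence $|H(z)|\leq1/2$ for $|z|\geq2\lambda$. Both bounds follow in that range, because $\artanh x\leq2x$ on $[0,1/2]$.

Let now $0<|z|<2\lambda$. The quantity
\[
\min_{|\omega|=1}\|F_0(z_1)-\omega F_0(z_2)\|_{L^2(\mathbb P)}=\sqrt{2(1-|H(z_1-z_2)|)}
\]
satisfies the triangle inequality. Applied to the points $0,z,\dots,mz$, this gives
\[
1-|H(mz)|\leq m^2(1-|H(z)|).
\]
For $m=\lceil2\lambda/|z|\rceil\leq4\lambda/|z|$ the left-hand side is at least $1/2$, and \eqref{eq_H1} follows. Finally, \eqref{eq_H2} follows from $\artanh x\leq\frac12\log\frac2{1-x}$.
\end{proof}

\section{A Smoothed Poincar\'e Index}\label{sec_index}

Let $\Omega$ be bounded by a smooth Jordan curve of length $\ell$, with positively oriented arclength parametrization $\gamma\colon\R/\ell\mathbb Z\to\C$. Let $\mathcal H$ be the Sobolev space $H^1(\R/\ell\mathbb Z;\C)$, regarded as a real Hilbert space. For $f\in\mathcal H$ put
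\[
\nabla f:=f'-i\theta f,\qquad\theta:=\Im(\gamma'\bar\gamma).
\]
If $f=F\circ\gamma$, then $\nabla f(s)=\nabla_{\gamma'(s)}F(\gamma(s))$ by \eqref{eq_nabla}. For $\eps>0$ define
\[
W_\eps(f):=\frac1{2\pi}\int_0^\ell\frac{\Im(\bar f\,\nabla f)}{|f|^2+\eps^2}\,ds,
\qquad
\chi_\eps(u):=\frac{\eps^2}{\pi(|u|^2+\eps^2)^2},
\]
and note that $\int_\C\chi_\eps\,dA=1$.

\begin{lemma}\label{lem_W}
\textup{(i)} Almost surely, $W_\eps(F\circ\gamma)\to\kappa_\Omega-\frac1{2\pi}\int_0^\ell\theta\,ds$ as $\eps\to0$.

\textup{(ii)} The functional $W_\eps$ is $C^1$ on $\mathcal H$, with derivative
\begin{equation}\label{eq_dW}
dW_\eps(f)[\eta]=\int_0^\ell\chi_\eps(f)\,\Im(\bar\eta\,\nabla f)\,ds.
\end{equation}
Moreover, $|W_\eps(f)|+\|dW_\eps(f)\|\leq C_{\eps,\gamma}\|f\|_{\mathcal H}$.
\end{lemma}

\begin{proof}
\noindent{\bf Part (i)}. Let $f=F\circ\gamma$. If $f$ has a zero and $\sup|f'|\leq T$, then $|f(j\ell/m)|\leq T\ell/m$ for some $j\in\{1,\dots,m\}$. This has probability at most $m(T\ell/m)^2$, for every $m$. So $f$ has no zero almost surely, and then the integrand of $W_\eps(f)$ converges uniformly to $\Im(f'/f)-\theta$. Now apply the index formula.

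\smallskip\noindent{\bf Part (ii)}. The functional is $C^1$ because $\mathcal H$ embeds into the continuous functions and the integrand is smooth in $f$ and affine in $f'$. With $q=|f|^2+\eps^2$,
\[
2\pi\,dW_\eps(f)[\eta]=\int_0^\ell\bigg(\frac{\Im(\bar\eta\nabla f)+\Im(\bar f\nabla\eta)}{q}-\frac{2\Re(\bar f\eta)\Im(\bar f\nabla f)}{q^2}\bigg)ds.
\]
Since $\theta$ is real, $\Im(\bar f\nabla\eta)=\Im(\bar\eta\nabla f)+(\Im(\bar f\eta))'$ and $q'=2\Re(\bar f\nabla f)$. After an integration by parts, the integrand becomes
\[
\frac{2\Im(\bar\eta\nabla f)}{q}+2\,\frac{\Im(\bar f\eta)\Re(\bar f\nabla f)-\Re(\bar f\eta)\Im(\bar f\nabla f)}{q^2}
=2\Big(\frac1q-\frac{|f|^2}{q^2}\Big)\Im(\bar\eta\nabla f),
\]
which is \eqref{eq_dW}. The growth bound holds because $|f|/q$ and $\chi_\eps$ are bounded.
\end{proof}

\section{Two Gaussian Lemmas}\label{sec_gauss}

The first lemma is the classical interpolation formula. We include its proof in the form that we need.

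\begin{lemma}\label{lem_int}
Let $X_0,X_0',\eta$ be independent copies of a centered Gaussian element of a separable real Hilbert space. Fix a vector $\mu$, and set
\[
X=\mu+X_0,\qquad X^t=\mu+tX_0+\sqrt{1-t^2}\,X_0'.
\]
If $\Phi$ is a real $C^1$ functional with $|\Phi(x)|+\|d\Phi(x)\|\leq C(1+\|x\|)$, then
\[
\var[\Phi(X)]=\int_0^1\E\big[d\Phi(X)[\eta]\;d\Phi(X^t)[\eta]\big]\,dt.
\]
\end{lemma}

\begin{proof}
Diagonalizing the covariance, write $X_0=\sum_ky_ke_k$, with $y_k$ independent real standard Gaussians and $\sum_k\|e_k\|^2<\infty$. Expand $\Phi(X)=\sum_\alpha c_\alpha h_\alpha(y)$ in orthonormal Hermite polynomials. Gaussian integration by parts in $y_k$ gives $d\Phi(X)[e_k]=\sum_\alpha\sqrt{\alpha_k}\,c_\alpha h_{\alpha-\delta_k}(y)$. For an independent copy $y'$ of $y$ we have $\E[h_\alpha(y)h_\beta(ty+\sqrt{1-t^2}\,y')]=t^{|\alpha|}1_{\alpha=\beta}$. Therefore
\[
\E\big[d\Phi(X)[\eta]\;d\Phi(X^t)[\eta]\big]=\sum_k\E\big[d\Phi(X)[e_k]\;d\Phi(X^t)[e_k]\big]=\sum_{\alpha\neq0}|\alpha|\,t^{|\alpha|-1}c_\alpha^2 .
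\]
The integral of this over $[0,1]$ is $\sum_{\alpha\neq0}c_\alpha^2=\var[\Phi(X)]$.
\end{proof}

The second lemma holds for arbitrary means and allows $V$ to depend degenerately on $U$.

\begin{lemma}\label{lem_reg}
Let $(U,V)\in\C^2\times\C$ be a constant plus a circularly symmetric Gaussian vector, and suppose that $\Gamma=\cov[U]$ is invertible. Then, for every measurable $\varphi\geq0$,
\[
\E\big[\varphi(U)|V|^2\big]\leq\frac{\E|V|^2}{\pi^2\det\Gamma}\int_{\C^2}\varphi .
\]
\end{lemma}

\begin{proof}
Write $U=\E U+\Gamma^{1/2}\xi$ with $\xi$ standard in $\C^2$, and $V=b_0+b_1\xi_1+b_2\xi_2+V'$ with $V'$ centered and independent of $\xi$. By Cauchy-Schwarz,
\[
\E\big[|V|^2\,\big|\,\xi\big]\leq(1+|\xi|^2)\sum_{j=0}^2|b_j|^2+\E|V'|^2\leq(1+|\xi|^2)\,\E|V|^2 .
\]
The density of $U$ at $\E U+\Gamma^{1/2}\xi$ is $e^{-|\xi|^2}/(\pi^2\det\Gamma)$, and $(1+|\xi|^2)e^{-|\xi|^2}\leq1$.
\end{proof}

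\section{Variance of the Total Charge: Proof of Theorem \ref{th1}}\label{sec_var}

We first prove a bound for general domains, which needs no decay of $H$.

\begin{theorem}\label{th1plus}
Let $F$ be a GWHF satisfying \textup{(A1)} and \textup{(A2)}, and let $\Omega$ be bounded by a smooth Jordan curve. Then
\begin{equation}\label{eq_main}
\var[\kappa_\Omega]\leq\frac{\sigma^2}{2\pi^2}\int_{\partial\Omega}\int_{\partial\Omega}\artanh|H(z-w)|\,|dz|\,|dw|.
\end{equation}
\end{theorem}

\begin{proof}
\noindent{\bf Step 1}. We apply Lemma \ref{lem_int} to $W_\eps$ and the Gaussian element $f=F\circ\gamma$ of $\mathcal H$. Thus $\eta$ is an independent copy of $F_0\circ\gamma$, and $f^t$ has the same law as $f$. Put $\varrho=\varrho(r,s):=|H(\gamma(r)-\gamma(s))|$. By circular symmetry, for all $a,b\in\C$,
\[
\Big|\E\Big[\Im\big(\overline{\eta(r)}\,a\big)\Im\big(\overline{\eta(s)}\,b\big)\Big]\Big|
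=\frac12\Big|\Re\Big(a\bar b\;\E\big[\overline{\eta(r)}\eta(s)\big]\Big)\Big|\leq\frac{\varrho}{2}\,|a||b|.
\]
Using \eqref{eq_dW} and averaging over $\eta$ first, we get
\[
\var[W_\eps(f)]\leq\int_0^\ell\!\!\int_0^\ell\!\!\int_0^1\frac\varrho2\,\E\Big[\chi_\eps(f(r))\,\chi_\eps(f^t(s))\,|\nabla f(r)|\,|\nabla f^t(s)|\Big]\,dt\,dr\,ds.
\]

\noindent{\bf Step 2}. For $t<1$, the covariance of $U=(f(r),f^t(s))$ has determinant $1-t^2\varrho^2>0$. Bound $|\nabla f(r)||\nabla f^t(s)|$ by $\frac12(|\nabla f(r)|^2+|\nabla f^t(s)|^2)$, and apply Lemma \ref{lem_reg} to each term with $\varphi=\chi_\eps\otimes\chi_\eps$. By \eqref{eq_sigma}, the expectation above is at most $\sigma^2/(\pi^2(1-t^2\varrho^2))$. Since
\[
\int_0^1\frac{\varrho\,dt}{1-t^2\varrho^2}=\artanh\varrho,
\]
the right-hand side of \eqref{eq_main} bounds $\var[W_\eps(f)]$ for every $\eps>0$.

\smallskip\noindent{\bf Step 3}. Write $\var[W_\eps(f)]=\frac12\E(W_\eps(f)-W_\eps(\tilde f))^2$, with $\tilde f$ an independent copy of $f$, and let $\eps\to0$. Lemma \ref{lem_W}(i) and Fatou's lemma give \eqref{eq_main}.
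\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Two points of a circle at arc distance $s$ are at Euclidean distance at least $2s/\pi$. By Lemma \ref{lem_H}, for $\Omega=B_R(w)$ the inner integral in \eqref{eq_main} is therefore at most $2\int_0^\infty\psi(2s/\pi)\,ds=10\pi\lambda$. Hence
\[
\var[\kappa_\Omega]\leq\frac{\sigma^2}{2\pi^2}\cdot2\pi R\cdot10\pi\lambda=10\,\sigma^2\lambda R.\qedhere
\]
\end{proof}

\section{Uncharged Zeros: Proof of Theorem \ref{th2}}\label{sec_non}

\subsection{The model}
We use the standard realization of the Laguerre kernels; see \cite{hkr,as}. Let $\xi_0,\xi_1,\dots$ be independent standard complex Gaussians, and set
\[
G(z)=\sum_{j\geq0}\xi_j\frac{z^j}{\sqrt{j!}},\qquad g=e^{-|z|^2/2}G,\qquad
F=\frac{\D_1^ng}{\sqrt{n!}}=\frac{e^{-|z|^2/2}}{\sqrt{n!}}(\partial-\bar z)^nG.
\]
The field $g$ is a GWHF with kernel $e^{-|z|^2/2}$. Since $\D_1$ commutes with twisted shifts, these preserve the joint law of $(g,F)$. With $a:=n+1$ and $b:=n$, we have
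\begin{equation}\label{eq_jet}
F(0)=\xi_n,\qquad\D_1F(0)=\sqrt a\,\xi_{n+1},\qquad\D_2F(0)=-\sqrt b\,\xi_{n-1}.
\end{equation}
The twisted kernel $\E[F(z)\overline{F(0)}]$ is thus the coefficient of $\xi_n$ in $F(z)$. It equals
\[
e^{-|z|^2/2}(\partial-\bar z)^nz^n/n!=L_n(|z|^2)e^{-|z|^2/2},
\]
so $F$ is the GWHF of Theorem \ref{th2}.

At a zero of $F$, the Jacobian coincides with $J:=|\D_1F|^2-|\D_2F|^2$. The variables $x_j:=|\xi_j|^2$ are independent standard exponentials, and $J(0)=ax_{n+1}-bx_{n-1}$. A twisted shift translates $g,F,\D_1F,\D_2F$ and multiplies them by a unimodular factor. Hence all the Kac-Rice densities below depend only on differences of points.

\subsection{Lower bound}
Recall that $L_1(x)=1-x$ and $L_2(x)=1-2x+x^2/2$. Our test variables are
\[
Y(w):=L_2(|g(w)|^2),\qquad w\in\C.
\]
We have $g(w)=\sum_j\alpha_j\xi_j$, where $p_j:=|\alpha_j|^2=e^{-|w|^2}|w|^{2j}/j!$ and $\sum_jp_j=1$. Averaging over the independent uniform phases of the $\xi_j$ turns $|g(w)|^2$ into $\sum_jp_jx_j$, and $|g(w)|^4$ into $2(\sum_jp_jx_j)^2-\sum_jp_j^2x_j^2$. Consequently,
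\begin{equation}\label{eq_phase}
\E\big[Y(w)\,\big|\,(x_j)_j\big]=\sum_jp_j^2L_2(x_j)+2\sum_{j<k}p_jp_kL_1(x_j)L_1(x_k).
\end{equation}
The variables $L_1(x_j)$ and $L_2(x_j)$ are centered, $\E L_2(x_j)^2=1$, and $Y(0)=L_2(x_0)$. So \eqref{eq_phase} gives
\begin{equation}\label{eq_YY}
\E Y(w)=0,\qquad\E[Y(0)Y(w)]=p_0^2=e^{-2|w|^2}.
\end{equation}
By \eqref{eq_kr1}, for every disk $B$,
\begin{equation}\label{eq_K}
\E[N(B)Y(w)]=\int_BK(w-z)\,dA(z),\qquad K(w):=\frac1\pi\,\E\big[|J(0)|\,Y(w)\,\big|\,\xi_n=0\big].
\end{equation}

\begin{lemma}\label{lem_K}
The function $K$ is integrable, and $K_0:=\int_\C K\,dA<0$. For $n=1$, $K_0=-1/6$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1}. Put $c_{jk}:=\E[|J(0)|L_j(x_{n+1})L_k(x_{n-1})]$, and insert \eqref{eq_phase}, with $x_n=0$, into the definition of $K$. A term with an index outside $\{n-1,n,n+1\}$ has an independent centered factor and drops out. Since $L_1(0)=L_2(0)=1$, six terms remain:
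\begin{equation}\label{eq_six}
\pi K=c_{00}p_n^2+2c_{10}p_np_{n+1}+2c_{01}p_np_{n-1}+c_{20}p_{n+1}^2+c_{02}p_{n-1}^2+2c_{11}p_{n+1}p_{n-1}.
\end{equation}
In particular $K$ is integrable. To integrate it we use
\[
I_{j,k}:=\frac1\pi\int_\C p_jp_k\,dA=\int_0^\infty\frac{s^{j+k}e^{-2s}}{j!\,k!}\,ds=\binom{j+k}{j}2^{-j-k-1}.
\]

\noindent{\bf Step 2}. For independent standard exponentials $x,x'$ and $\alpha,\beta>0$, lack of memory gives $\E(\alpha x-\beta x')_+=\alpha^2/(\alpha+\beta)$. Hence
\[
m(\alpha,\beta):=\E|\alpha x-\beta x'|=\alpha+\beta-\frac{2\alpha\beta}{\alpha+\beta}.
\]
The Laguerre generating function $e^{-x}\sum_jL_j(x)u^j=(1-u)^{-1}e^{-x/(1-u)}$ is the density of $1-u$ times a standard exponential. Differentiating under the integral sign, we see that $c_{jk}$ is the Taylor coefficient of $u^jv^k$ in $m(a(1-u),b(1-v))$. With $S:=a+b$, the expansion up to second order is
\begin{equation}\label{eq_taylor}
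\Big(S-\frac{2ab}{S}\Big)-\Big(a-\frac{2ab^2}{S^2}\Big)u-\Big(b-\frac{2a^2b}{S^2}\Big)v+\frac{2a^2b^2}{S^3}(u-v)^2 .
\end{equation}

\noindent{\bf Step 3}. For $n=1$, \eqref{eq_taylor} reads $\frac53-\frac{14}9u-\frac19v+\frac8{27}(u-v)^2$, and \eqref{eq_six} yields
\[
K_0=\frac53\cdot\frac14-\frac{28}9\cdot\frac3{16}-\frac29\cdot\frac14+\frac8{27}\Big(\frac3{16}+\frac12-\frac48\Big)=-\frac16 .
\]
This is the case needed for \cite[Theorem 1.2]{fhkr}. For general $n$, with $I:=I_{n,n}$,
\[
I_{n,n-1}=I,\quad I_{n,n+1}=I_{n+1,n+1}=\frac{S}{2a}I,\quad I_{n-1,n-1}=\frac{2b}{2b-1}I,\quad I_{n-1,n+1}=\frac baI.
\]
We group the first three and the last three terms of \eqref{eq_six}, and use $a=b+1$, to obtain
\[
\frac{K_0}{I}=-\frac{4ab^2}{S^2}+\frac{2a^2b^2}{S^3}\Big(\frac7{2a}+\frac1{2b-1}-2\Big).
\]
For $n\geq2$ the last bracket is at most $-1/2$, so $K_0<0$.
\end{proof}

Choose $r_0>0$ with $\int_{|w|>r_0}|K|\,dA\leq|K_0|/2$, and set
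\[
Z:=\int_{B_{R+r_0}}Y(w)\,dA(w).
\]
By \eqref{eq_YY} and stationarity, $\E Z=0$ and $\var Z\leq\frac{\pi^2}2(R+r_0)^2$. The next subsection shows, independently, that $N(B_R)$ is square integrable. For $z\in B_R$, the disk $B_{R+r_0}$ contains $B_{r_0}(z)$. Hence \eqref{eq_K} and Fubini's theorem give
\[
\cov[N(B_R),Z]=\int_{B_R}\int_{B_{R+r_0}}K(w-z)\,dA(w)\,dA(z)\leq-\frac{|K_0|}2\,\pi R^2 .
\]
By Cauchy-Schwarz, for all $R\geq1$,
\[
\var[N(B_R)]\geq\frac{\cov[N(B_R),Z]^2}{\var Z}\geq\frac{K_0^2R^4}{2(R+r_0)^2}\geq\frac{K_0^2}{2(1+r_0)^2}\,R^2 .
\]

\subsection{Upper bound}
The zeros have constant intensity $\rho=\E|J(0)|/\pi$, and their two-point function is $\tau(z,w)=\tau(z-w)$, where
\[
\tau(z)=\frac{\E\big[|J(0)J(z)|\,\big|\,F(0)=F(z)=0\big]}{\pi^2(1-|H(z)|^2)}.
\]
The denominator is positive for $z\neq0$ by \eqref{eq_H1}. By \eqref{eq_kr1} and \eqref{eq_kr2},
\[
\var[N(B_R)]\leq\pi R^2\Big(\rho+\int_\C|\tau-\rho^2|\,dA\Big).
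\]
It remains to show that $\tau-\rho^2$ is integrable.

\smallskip\noindent{\bf Step 1} ($\tau$ is bounded). Let $v=z/|z|$, so that $|J(0)|\leq|\partial_vF(0)|\,|\partial_{iv}F(0)|$. Given $F(0)=F(z)=0$, these two derivatives are centered circular Gaussians. The conditional variance of each is its squared $L^2$ distance to the span of $F(0)$ and $F(z)$. In particular, both conditional variances are bounded. For $|z|\leq1$, the first is at most
\[
\E\Big|\partial_vF(0)-\frac{F(z)-F(0)}{|z|}\Big|^2\leq C|z|^2
\]
by Taylor's formula. A centered circular Gaussian $V$ has $\E|V|^4=2(\E|V|^2)^2$, so Cauchy-Schwarz gives
\[
\E\big[J(0)^2\,\big|\,F(0)=F(z)=0\big]\leq C\min\{1,|z|^2\}.
\]
By a twisted shift, the same bound holds for $J(z)$. Another application of Cauchy-Schwarz, together with \eqref{eq_H1}, shows that $\sup\tau<\infty$.

\smallskip\noindent{\bf Step 2} (decay). Let $\Sigma(z)$ be the $6\times6$ covariance matrix of the values of $(F,\D_1F,\D_2F)$ at $0$ and at $z$. By \eqref{eq_jet}, its two diagonal blocks are $\diag(1,a,b)$, and its other entries are polynomials in $z,\bar z$ times $e^{-|z|^2/2}$. Thus $\Sigma(z)=\Sigma_\infty+O(e^{-|z|^2/4})$, where $\Sigma_\infty=\diag(1,a,b,1,a,b)$.

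For a positive definite $\Sigma$, let $\varphi_\Sigma$ be the centered circular Gaussian density on $\C^6$ with covariance $\Sigma$, and put
\[
\Psi(\Sigma):=\int_{\C^4}\big||u_1|^2-|u_2|^2\big|\,\big||u_3|^2-|u_4|^2\big|\,\varphi_\Sigma(0,u_1,u_2,0,u_3,u_4)\,du.
\]
Differentiation under the integral sign shows that $\Psi$ is smooth near $\Sigma_\infty$. Moreover, $\Psi(\Sigma_\infty)=\rho^2$, and $\tau(z)=\Psi(\Sigma(z))$ for large $|z|$. Hence $\tau(z)-\rho^2=O(e^{-|z|^2/4})$ as $|z|\to\infty$. With Step 1, this shows that $\tau-\rho^2$ is integrable, and Theorem \ref{th2} is proved.\qed

\begin{thebibliography}{99}

\bibitem{as} L. D. Abreu and T. Shirai, \emph{Zero correlations and averaged fields of orthonormal Gaussian functions}, arXiv:2605.17296 (2026).

\bibitem{aw} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem{bmm} D. Beliaev, M. McAuley and S. Muirhead, \emph{A covariance formula for the number of excursion set components of Gaussian fields and applications}, arXiv:2303.07823 (2023).

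\bibitem{bmr} D. Beliaev, S. Muirhead and A. Rivera, \emph{A covariance formula for topological events of smooth Gaussian fields}, Ann. Probab. 48 (2020); arXiv:1811.08169.

\bibitem{bf} J. Buckley and N. Feldheim, \emph{The winding of stationary Gaussian processes}, Probab. Theory Related Fields 172 (2018); arXiv:1606.08208.

\bibitem{cm} V. Cammarota and D. Marinucci, \emph{On the correlation of critical points and angular trispectrum for random spherical harmonics}, J. Theoret. Probab. 35 (2022).

\bibitem{cha} S. Chatterjee, \emph{Chaos, concentration, and multiple valleys}, arXiv:0810.4221 (2008).

\bibitem{fhkr} N. Feldheim, A. Haimi, G. Koliander and J. L. Romero, \emph{Hyperuniformity and non-hyperuniformity of zeros of Gaussian Weyl-Heisenberg functions}, arXiv:2406.20003 (2024).

\bibitem{gass} L. Gass, \emph{Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points}, arXiv:2501.07356 (2025).

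\bibitem{hkr} A. Haimi, G. Koliander and J. L. Romero, \emph{Zeros of Gaussian Weyl-Heisenberg functions and hyperuniformity of charge}, J. Stat. Phys. 187 (2022); arXiv:2012.12298.

\bibitem{mrw} D. Marinucci, M. Rossi and I. Wigman, \emph{The asymptotic equivalence of the sample trispectrum and the nodal length for random spherical harmonics}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020).

\bibitem{mil} J. Milnor, \emph{Topology from the Differentiable Viewpoint}, University Press of Virginia, 1965.

\bibitem{pit} V. I. Piterbarg, \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}, American Mathematical Society, 1996.

\end{thebibliography}

\end{document}
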